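# Outage Capacity per Unit Energy of Planar Fading Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how closely the max-flow min-cut bound describes the energy needed to send information through a large wireless network. The network has $N$ nodes at arbitrary positions in the plane, slow Rayleigh fading and path-loss exponent $\alpha>2$. Each node transmits in its own band and hears all the others, and we count the total energy spent. The answer changes at $\alpha=4$. For $\alpha\ge4$ and every placement, the $\epsilon$-outage capacity per unit energy is within a factor polylogarithmic in $N/\epsilon$ of the bound. It is achieved by a recursive form of bursty amplify-forward, while decode-forward can lose a factor of nearly $N$. For $2<\alpha<4$ the bound is unattainable in general, and the worst-case ratio is $N^{1-\alpha/4}$ up to logarithmic factors. The converse holds for all codes, including those that use feedback and interaction among the relays.

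# 1 Introduction

At low SNR a network is limited by energy, and the max-flow min-cut bound takes a simple form: the energy collected by all receivers on the far side of a cut adds up. Avestimehr and Tse [1] showed that bursty amplify-forward attains this bound for one relay, or a fixed number of parallel relays, as the outage probability tends to zero. In that limit the only weak links are those of one cut, so the nodes behind the cut can pool their observations almost for free. In a large network at a given outage probability, pooling has a price. The question of this paper is whether the bound survives once that price is paid.

Earlier answers are for small or special networks, or degrade quickly with size. For three nodes, the minimum energy per bit is known within a factor of two [2]. For general Gaussian networks of maximum degree $d$, capacity is within a factor $2d(d+1)$ of the bound [3]. For diamond networks the factor is constant in the symmetric case and polylogarithmic in general [4]. The energy needed for multicast has been approximated in regular and random networks [5]. Hierarchical cooperation gives the throughput scaling of random networks [6]. It extends to arbitrary placements under permutation traffic, but for $\alpha>3$ it is shown to be optimal only for adversarial placements [7]. On the converse side, the bound is known to be strictly loose for the Gaussian relay channel [8, 9, 10].

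We treat every placement of the nodes in the plane. Let $\mathbf C_\epsilon$ be the $\epsilon$-outage capacity per unit of total energy and $\overline{\mathbf C}_\epsilon$ its max-flow min-cut upper bound, both defined in Section 3. Put

$$\gamma=\min\{1,\alpha/4\}.$$

The main results are the next two theorems, and they are summarized in Table 1.

**Theorem 1.1.** *For every $\alpha>2$ there is a constant $C(\alpha)$ such that, for every placement of $N\ge2$ nodes in the plane, every source and destination, and every $0<\epsilon\le1/2$,*

$$\frac{\overline{\mathbf C}_\epsilon}{C(\alpha)\,N^{1-\gamma}\ln^8(N/\epsilon)}\;\le\;\mathbf C_\epsilon\;\le\;\overline{\mathbf C}_\epsilon . \tag{1}$$

No assumption is made on the density of the nodes, their separation or the diameter of the network. For $\alpha\ge4$ the power of $N$ disappears. Below $4$ it cannot be improved.

**Theorem 1.2.** *Let $2<\alpha<4$ and $0<\epsilon<1$. For all large $N$ of the form $4^p+1$ there is a placement with*

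$$\mathbf C_\epsilon\;\le\;\frac{C(\alpha)\ln N}{N^{1-\alpha/4}}\;\overline{\mathbf C}_\epsilon . \tag{2}$$

| Scenario | Upper bound divided by achievable rate |
|---|---|
| Decode-forward, any $\alpha$, worst placement | $N$, up to logarithms |
| Capacity, $\alpha\ge4$, every placement | at most $C\ln^8(N/\epsilon)$ |
| Capacity, $2<\alpha<4$, worst placement | $N^{1-\alpha/4}$, up to logarithms |
| Capacity, any fixed network, $\epsilon\to0$ | tends to $1$ |

Table 1: The gap to the max-flow min-cut bound.

Several ingredients come from earlier work. Bursty amplification is from [11, 1]. Recursive cooperation is from [6], and the use of crowded subsquares as relays is from [7]. Equation (6) below is a continuous-time form of the anypath routing recursion [12]. Reverse hypercontractivity was brought to relay converses in [9], and factoring the law of an interactive transcript is standard in distributed estimation [13]. The new steps are the construction of a cheap receive array inside an arbitrary set of nodes (Lemma 4.5), and a converse that charges for cooperation in networks with cycles (Theorem 4.7).

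# 2 The Cost of Cooperation at High vs. Low Path Loss

A rough calculation shows where the number $4$ comes from. It is not used in the proofs.

Let $m$ nodes form a grid in a square of side $r$, and let a transmitter at distance $r$ send to them. If they listen jointly, the transmitter needs energy about $r^\alpha/m$ per nat. This is all that the max-flow min-cut bound charges for the hop.

To listen jointly, however, the nodes must add up their observations. Suppose $b$ neighbouring nodes take part. Each passes a partial sum over a distance $r/\sqrt m$, so the total energy per nat is about

$$r^\alpha\left(\frac1b+\frac{b}{m^{\alpha/2}}\right),\qquad 1\le b\le m. \tag{3}$$

For $\alpha\ge4$ we can take $b=m$, and adding costs no more than the hop. For $\alpha<4$ the best choice is $b=m^{\alpha/4}$. In both cases the cost is $r^\alpha/m^\gamma$.

Two things must be proved. First, every set of $m$ nodes does nearly this well, even if it is full of gaps that can only be crossed by further cooperation. Second, no code does much better than (3) on the grid.

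# 3 Model

There are $N$ nodes at distinct points of the plane, among them a source $s$ and a destination $t$. As in the frequency-division network of [1, Section 6.2], each node transmits in its own band. Here every node listens to all the other bands, so the half-duplex constraint holds. At time $n$, node $j$ observes

$$Y_{ij}[n]=h_{ij}X_i[n]+Z_{ij}[n],\qquad i\ne j,$$

where the noises are independent $\mathcal{CN}(0,1)$. The gains are drawn once and then stay fixed, with

$$a_{ij}:=|h_{ij}|^2=r_{ij}^{-\alpha}\,\xi_{ij}.$$

Here $r_{ij}$ is the distance and the $\xi_{ij}$ are independent exponential variables of mean one. We assume for now that all nodes know the gains. Section 5 shows that receiver knowledge is enough.

A code may use any number of channel uses. Each transmitted symbol may depend on the node's past observations, on private randomness and, at the sender, on the message.

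Fix the gains. Let $e(i,j)$ be the least energy per nat with which $i$ can communicate to $j$, with all nodes helping. Precisely, it is the infimum of the numbers $x$ for which messages of $k$ nats can be sent with maximal error probability tending to zero as $k\to\infty$, and with expected total energy at most $kx$ for each message. Direct transmission [14] and decoding at an intermediate node give

$$e(i,j)\le 1/a_{ij},\qquad e(i,l)\le e(i,j)+e(j,l). \tag{4}$$

We set $e(i,i)=0$ and $E=e(s,t)$. The $\epsilon$-outage capacity per unit energy is

$$\mathbf C_\epsilon=\sup\{x:\ \mathbb P\{1/E<x\}\le\epsilon\}.$$

A *cut* is a set of nodes $\Omega$ that contains $s$ but not $t$. The max-flow min-cut bound [15] and the inequality $\ln(1+x)\le x$ give $E\ge\underline E$, where

$$\underline E=\min\Big\{\sum_iP_i:\ P_i\ge0,\ \sum_{i\in\Omega}\sum_{j\notin\Omega}P_ia_{ij}\ge1\ \text{for every cut }\Omega\Big\}. \tag{5}$$

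We define $\overline{\mathbf C}_\epsilon$ like $\mathbf C_\epsilon$, with $\underline E$ in place of $E$. Thus $\mathbf C_\epsilon\le\overline{\mathbf C}_\epsilon$.

The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line.

# 4 The Outage Capacity of Planar Networks

## 4.1 The Max-Flow Min-Cut Upper Bound

We first solve the linear program (5).

**Lemma 4.1.** *There are numbers $\phi_i$, with $\phi_t=0$ and $\phi_i>0$ otherwise, such that*

$$\sum_j a_{ij}(\phi_i-\phi_j)^+=1\qquad\text{for all } i\ne t. \tag{6}$$

*They can be computed in polynomial time, and $\underline E=\phi_s$.*

*Proof.* Start with $U=\{t\}$. For each $i\notin U$ solve $\sum_{j\in U}a_{ij}(x_i-\phi_j)^+=1$. Add the node with the smallest $x_i$ to $U$, set $\phi_i=x_i$, and repeat. After $i$ is added, the left side of each remaining equation is at most $1$ at the point $\phi_i$. So the values are assigned in nondecreasing order, and later nodes do not disturb earlier equations. This gives (6).

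Let $(P_i)$ be feasible in (5). For $0\le\theta<\phi_s$ the set $\{i:\phi_i>\theta\}$ is a cut. Integrating its constraint over $\theta$ gives

$$\phi_s\le\sum_iP_i\sum_ja_{ij}(\phi_i-\phi_j)^+\le\sum_iP_i .$$

For the reverse inequality, start a Markov chain at $s$ that jumps from $i$ to $j$ at rate $a_{ij}$ whenever $\phi_j<\phi_i$. By (6) its expected time to reach $t$ is $\phi_s$. Let $P_i$ be the expected time it spends at $i$ before then. The chain crosses every cut, and its expected number of jumps out of $\Omega$ is at most the sum in (5). Hence $(P_i)$ is feasible. □

## 4.2 The Achievable Rate of Decode-Forward

By (6), each $i\ne t$ has a neighbour $j$ with $a_{ij}(\phi_i-\phi_j)\ge1/N$. Following such links and using (4) gives $E\le N\underline E$.

Decode-forward cannot do much better. Put all nodes except $s$ in a small disc at distance one from $s$. As the disc shrinks, $\phi_s$ tends to $1/\sum_ja_{sj}$, which is typically about $1/N$. If a node may transmit only after it has decoded the message, the source must spend at least $1/\max_ja_{sj}$ per nat, which is typically about $1/\ln N$. We therefore need receivers that cooperate before they decode.

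## 4.3 Bursty Amplify-Forward with Addition in the Network

For a set of nodes $B$ and a node $v$, consider trees directed towards a root. The vertices are labelled by nodes, with repetitions allowed. The root is labelled $v$, and every node of $B$ occurs as a label. An edge from label $i$ to label $j$ has weight $e(i,j)$. Let $T(B,v)$ be the infimum of the total weights of such trees.

The function $T$ is monotone and subadditive in $B$. By (4), $e(i,v)\le T(B,v)$ for all $i\in B$.

**Lemma 4.2.** *Let $|B|=b$ and $i\notin B$, and suppose $a_{ij}\ge a$ for all $j\in B$. Then*

$$e(i,v)\le\frac{20}{ab}+5\ln(20b)\,T(B,v).$$

*Proof.* Node $i$ sends bursts $2\sigma/\sqrt{ab}$ with $\sigma=\pm1$. For each burst, node $j\in B$ forms

$$u_j=\frac{\sqrt{ab}}{2b}\,\mathrm{Re}\,\frac{Y_{ij}}{h_{ij}} .$$

This equals $\sigma/b$ plus noise of variance at most $1/(8b)$. So $\sum_ju_j$ equals $\sigma$ plus noise of variance at most $1/8$.

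Each $u_j$ is rounded to the nearest multiple of $1/(5b)$ and reduced modulo $4$, which leaves one of $20b$ values. These values are added modulo $4$ along the tree. Working with long blocks of bursts, each edge carries its partial sums reliably at $\ln(20b)$ nats per burst.

The total rounding error is at most $0.1$. The root takes the representative of the sum in $[-2,2)$ and outputs its sign. This equals $\sigma$ unless the noise has magnitude at least $0.9$, which by Chebyshev's inequality has probability below $1/6$.

We obtain a memoryless binary channel from $i$ to $v$. By Fano's inequality its capacity exceeds $1/5$ nat per burst. Each burst costs $4/(ab)$ at node $i$, and as close to $\ln(20b)\,T(B,v)$ as we wish in the tree. An outer code completes the proof. □

The edges of the tree may themselves use this protocol. The next subsection shows that the recursion does not inflate the cost.

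## 4.4 Every Set of Nodes Contains a Cheap Array

Fix $0<\delta\le1/2$, and put $L=\ln(N/\delta)$ and $n_0=\lceil40L\rceil$. Call a pair $\{i,j\}$ *good* if $\xi_{ij}\ge1/10$ and $\xi_{ji}\ge1/10$. By Lemma A.1, the following two properties hold together with probability at least $1-\delta$.

- **(F1)** $\xi_{ij}\le3L$ for all $i\ne j$.
- **(F2)** For any two disjoint sets of at least $n_0$ nodes each, at least half of the pairs between them are good.

We assume both for the rest of this subsection. Since (F2) holds for all sets at once, the sets below may depend on the fading.

Let $\Lambda=C_0L^5$, where $C_0\ge8$ is a constant to be chosen. No other constant below depends on $C_0$.

**Definition 4.3.** Let $S$ be a set of $m$ nodes in a square of side $r$. An *array* for $S$ is a pair of sets $K\subseteq B\subseteq S$ such that

$$|K|\ge n_0,\qquad |B|\ge\frac{m^\gamma}{\Lambda},\qquad T(B,v)\le\frac{\Lambda}{L}\,\frac{r^\alpha}{m^\gamma}\quad\text{for all }v\in K. \tag{7}$$

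The nodes of $B$ act as antennas. Any node of $K$ can collect their sum, and having many such nodes protects against individual fades.

**Lemma 4.4.** *There is a constant $C_1\ge1$ with the following property. Given an array as above, all nodes $i$ in the square, with fewer than $n_0$ exceptions, satisfy*

$$e(i,v)\le C_1\Lambda\, r^\alpha m^{-\gamma}\qquad\text{for all }v\in K .$$

*Proof.* For $i\in B$ this follows from (7). By (F2), fewer than $n_0$ nodes outside $B$ form good pairs with less than half of $B$. Every other node of the square outside $B$ has gain at least $(\sqrt2r)^{-\alpha}/10$ to at least $m^\gamma/(2\Lambda)$ nodes of $B$. Apply Lemma 4.2 to those antennas, and use $\ln(20N)\le CL$. □

**Lemma 4.5.** *If $C_0$ is large enough, every set of $m\ge4n_0$ nodes in a square of side $r$ has an array.*

*Proof.* We use induction on $m$. Put

$$b=\max\{4n_0,\ \lceil2m^\gamma/\Lambda\rceil\}\le m .$$

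Divide the square into $\lfloor\sqrt{m/b}\rfloor^2$ equal squares. One of them, $Q_0$, contains at least $b$ nodes of the set. Let $S'$ consist of exactly $b$ of these. The side of $Q_0$ is $\rho\le2r\sqrt{b/m}$. Since $\alpha\ge4\gamma$,

$$\rho^\alpha\le2^\alpha r^\alpha(b/m)^{2\gamma}. \tag{8}$$

In each of the two cases below we find $K\subseteq B\subseteq S'$ with $|K|\ge n_0$, $|B|\ge b/2$ and

$$T(B,v)\le CL^4r^\alpha m^{-\gamma}\qquad\text{for all }v\in K. \tag{9}$$

This gives (7) once $C_0\ge C$.

*Case 1: $b<16Ln_0$.* The graph of good pairs on $S'$ has a component with more than $b-n_0$ nodes. Otherwise its components could be split into two groups of at least $n_0$ nodes each, contrary to (F2). Let $B=K$ be this component.

A spanning tree, directed towards any $v\in K$, has weight at most $10b(\sqrt2\rho)^\alpha$. By (8) and $b\le m$, this is at most $Cb^2r^\alpha m^{-\gamma}$. Since $b\le CL^2$, we get (9).

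*Case 2: $b\ge16Ln_0$.* Now $b\le4m^\gamma/\Lambda<m$. Put

$$\theta_\ell=\frac{b\,4^{-\ell}}{4L},$$

and let $\ell_0\ge0$ be the largest integer with $\theta_{\ell_0}\ge4n_0$. Then

$$\ell_0\le L,\qquad \frac{b}{64Ln_0}<4^{\ell_0}\le b. \tag{10}$$

Subdivide $Q_0$ dyadically down to depth $\ell_0$. Keep $Q_0$. Keep a square of depth $\ell\ge1$ if its parent is kept and it contains at least $\theta_\ell$ nodes of $S'$. Each depth discards at most $4^\ell\theta_\ell=b/(4L)$ nodes. So the kept squares of depth $\ell_0$ contain at least $3b/4$ nodes of $S'$.

A kept square $Q$ contains between $4n_0$ and $b$ nodes of $S'$. By induction these nodes have an array $(B_Q,K_Q)$. Choose $v_Q\in K_Q$. If $Q$ has depth $\ell$, the costs in (7) and in Lemma 4.4 are both at most

$$w_\ell:=C_1\Lambda(\rho2^{-\ell})^\alpha\theta_\ell^{-\gamma}\le C\Lambda L\,\rho^\alpha\,(b\,4^\ell)^{-\gamma}. \tag{11}$$

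The inequality uses $2^{-\ell\alpha}\le4^{-2\gamma\ell}$.

Let $Q'$ be a kept child of $Q$. The set $K_{Q'}$ has at least $n_0$ nodes, so one of them, $v'$, is not an exception in Lemma 4.4 for $Q$. Hence

$$e(v_{Q'},v_Q)\le e(v_{Q'},v')+e(v',v_Q)\le w_{\ell+1}+w_\ell .$$

These edges join all the $v_Q$ into a tree directed towards $v_{Q_0}$.

In each kept square $Q$ of depth $\ell_0$, at least three quarters of the nodes of $S'$ are not exceptions. Attach each of them to $v_Q$, at cost at most $w_{\ell_0}$. Let $B$ consist of the attached nodes together with $B_{Q_0}$, and let $K=K_{Q_0}$. Then $|B|\ge9b/16$, and for $v\in K$,

$$T(B,v)\le2w_0+\sum_{\ell<\ell_0}4^{\ell+1}(w_\ell+w_{\ell+1})+b\,w_{\ell_0}.$$

Because $\gamma\le1$, (10) gives

$$4^\ell(b4^\ell)^{-\gamma}\le b^{1-2\gamma}\quad(\ell\le\ell_0),\qquad b\,(b4^{\ell_0})^{-\gamma}\le64Ln_0\,b^{1-2\gamma}.$$

Combining these with (11) and (8),

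$$T(B,v)\le C\Lambda L^3\rho^\alpha b^{1-2\gamma}\le C\Lambda L^3\,r^\alpha\,b\,m^{-2\gamma}\le CL^3r^\alpha m^{-\gamma}.$$

In the last step we used $b\le4m^\gamma/\Lambda$, so the factor $\Lambda$ inherited from the smaller arrays cancels. This proves (9). □

## 4.5 The Achievable Outage Rate

We now route the message from array to array, in the direction of decreasing $\phi$.

**Theorem 4.6.** *With probability at least $1-\delta$, for all sources and destinations simultaneously,*

$$\underline E\le E\le CL^8N^{1-\gamma}\,\underline E .$$

*Proof.* Assume (F1) and (F2). We claim that for each $i$ with $0<\phi_i\le\phi_s$ there is a node $v$ with $\phi_v<\phi_i$ and

$$e(i,v)\le\frac{\phi_s}{N}+CL^8N^{1-\gamma}(\phi_i-\phi_v). \tag{12}$$

Starting from $s$, such steps reach $t$ after fewer than $N$ hops. Summing (12) along the way and using Lemma 4.1 proves the theorem.

To prove the claim, consider only nodes $j$ with $\Delta_j:=\phi_i-\phi_j>0$. If one of them has $a_{ij}\ge N/\phi_s$, direct transmission gives (12). So suppose none does.

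The nodes with $a_{ij}<1/(2N\phi_s)$ contribute at most $1/2$ to (6). The remaining gains lie in at most $CL$ intervals of the form $[a,2a)$. For one of these intervals, therefore,

$$a\sum_{j:\ a\le a_{ij}<2a}\Delta_j\ge\frac cL .$$

Arrange the terms of this sum as $\Delta_{(1)}\ge\Delta_{(2)}\ge\cdots$. Since $\sum_{m\le N}1/m\le CL$, there is an $m$ with

$$a\,m\,\Delta_{(m)}\ge c/L^2. \tag{13}$$

Let $S$ consist of the first $m$ nodes in this order. We show that some $v\in S$ has

$$e(i,v)\le\frac{CL^6}{a\,m^\gamma}. \tag{14}$$

If $m<4n_0$, this follows from $e(i,v)\le1/a$. Otherwise, (F1) shows that $S$ lies within distance $(3L/a)^{1/\alpha}$ of $i$, and hence in a square of side $r$ with $r^\alpha\le CL/a$. Take an array for $S$ from Lemma 4.5, and any $v\in K$. All its antennas have gain at least $a$ from $i$. Lemma 4.2 gives

$$e(i,v)\le\frac{20\Lambda}{am^\gamma}+\frac{C\Lambda r^\alpha}{m^\gamma},$$

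which implies (14).

Finally, (13) and (14) give $e(i,v)\le CL^8m^{1-\gamma}\Delta_{(m)}$, and $\Delta_{(m)}\le\phi_i-\phi_v$. This proves (12). □

*Proof of Theorem 1.1.* Let $x<\overline{\mathbf C}_\epsilon$, so that $\mathbb P\{1/\underline E<x\}\le\epsilon$. By (5), $1/\underline E$ is nondecreasing and homogeneous of degree one in $(\xi_{ij})$. Lemma A.2 then gives

$$\mathbb P\{1/\underline E<x/4\}\le\epsilon/2 .$$

Apply Theorem 4.6 with $\delta=\epsilon/2$, and let $\Gamma$ be the factor in its upper bound. Then $\mathbb P\{1/E<x/(4\Gamma)\}\le\epsilon$. Hence $\mathbf C_\epsilon\ge\overline{\mathbf C}_\epsilon/(4\Gamma)$. □

## 4.6 An Upper Bound That Charges for Cooperation

The max-flow min-cut bound grows with the number of links across a cut. The next bound does not. It holds for arbitrary gains and uses no geometry.

**Theorem 4.7.** *Let $\Omega$ be a cut. Suppose $a_{ij}\le a$ for all $i\in\Omega$ and $j\notin\Omega$, and $\sum_la_{jl}\le G$ for all $j\notin\Omega$, where $a,G>0$. Then*

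$$\frac1E\le2a+\sqrt{aG}.$$

*Proof.* Receivers can rotate their observations and add noise to them. We may therefore assume that every link leaving $\Omega$ has coefficient exactly $\sqrt a$. We condition throughout on the private randomness of all nodes. The bound we derive is linear in the energies, so it survives averaging over this randomness.

*Notation.* Take a code with a uniform message of $k$ nats and error probability $P_e$.

- $J$ is the set of nodes outside $\Omega$ other than $t$.
- $X$ is the vector of all symbols sent by the nodes of $\Omega$. Node $j\notin\Omega$ observes $Y_j=\sqrt aX+Z_j$.
- $U$ consists of the message and the noise on the links inside $\Omega$.
- $\Pi$ consists of $Y_t$ and of all observations, by any node, of the bands of the nodes outside $\Omega$.

The destination's whole view is part of $\Pi$. The vector $X$ is a causal function of $(U,\Pi)$. The signal of $j\in J$ is a causal function of $(Y_j,\Pi)$.

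*The law of the transcript.* Let $g$ denote a standard complex Gaussian density of the appropriate dimension. For $j\in J$, let $f_j(\pi,y)$ be the product over time of the Gaussian densities of the observations in $j$'s band, when $j$ acts on the past of $\pi$ and of $Y_j=y$. Define $f_t(\pi)$ in the same way. By the chain rule, the density of $(\Pi,Z_J)$ given $U$ is

$$g(y_t-\sqrt aX)\,f_t(\pi)\prod_{j\in J}g(z_j)\,f_j(\pi,\sqrt aX+z_j),\qquad X=X(U,\pi). \tag{15}$$

So, given $(U,\Pi)$, the $Z_j$ with $j\in J$ are independent. Their conditional densities are

$$\mu_j(z)=\frac{g(z)f_j(\Pi,\sqrt aX+z)}{F_j},\qquad F_j=\mathbb E_Zf_j(\Pi,\sqrt aX+Z).$$

Let $\mathcal E_\Omega$ and $\mathcal E_J$ be the expected energies spent in $\Omega$ and in $J$. Since $Z_J$ is independent of $U$,

$$\sum_{j\in J}\mathbb E\,D(\mu_j\|g)=I(Z_J;\Pi\mid U)\le G\,\mathcal E_J. \tag{16}$$

To see the inequality, expand $h(\Pi\mid U)$ and $h(\Pi\mid U,Z_J)$ over time. Given $U$, $Z_J$ and the past of $\Pi$, the next symbol of $\Pi$ is a known vector plus white noise. Without $Z_J$, only the signals of the nodes in $J$ are unknown. The band of $j$ then adds at most $\ln(1+G\,\mathbb E|X_j[n]|^2)\le G\,\mathbb E|X_j[n]|^2$ to the entropy at time $n$.

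*A comparison network.* Fix $\lambda>a$ and put $\eta=a/\lambda$. Give the decoder the extra observation

$$V=X+W/\sqrt\lambda,$$

where $W$ is independent standard Gaussian noise. No node uses $V$ for transmitting.

We compare the true law of $(\Pi,V)$ with a law $q$ that does not depend on $U$. Under $q$, the vector $V$ is white with variance $1/\lambda$, and $Y_t$ is independent standard noise. Each $j\in J$ runs its usual encoder on $\sqrt aV+\sqrt{1-\eta}\,Z_j'$, with independent standard noises $Z'_j$. Writing $g_\lambda$ for the density of $W/\sqrt\lambda$,

$$q(\pi,v)=g_\lambda(v)\,g(y_t)\,f_t(\pi)\prod_{j\in J}F_j',\qquad F_j'=\mathbb E_{Z'}f_j\big(\pi,\sqrt a\,v+\sqrt{1-\eta}\,Z'\big).$$

By (15), the true conditional density is

$$p(\pi,v\mid U)=g_\lambda(v-X)\,g(y_t-\sqrt aX)\,f_t(\pi)\prod_{j\in J}F_j .$$

Therefore

$$I(U;\Pi,V)\le\mathbb E\ln\frac{p(\Pi,V\mid U)}{q(\Pi,V)}=(\lambda+a)\,\mathcal E_\Omega+\sum_{j\in J}\mathbb E\ln\frac{F_j}{F_j'} .$$

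Under the true law, $\sqrt aV=\sqrt aX+\sqrt\eta\,W$, and $W$ is independent of $(U,\Pi)$. Fix $(U,\Pi)$ and apply Lemma A.3 to the function $z\mapsto f_j(\Pi,\sqrt aX+z)$. This gives

$$\mathbb E_W\ln\frac{F_j}{F_j'}\le\frac{\eta}{1-\eta}\,D(\mu_j\|g).$$

Together with (16) and Fano's inequality, we obtain

$$(1-P_e)k-\ln2\le(\lambda+a)\,\mathcal E_\Omega+\frac{aG}{\lambda-a}\,\mathcal E_J .$$

Choose $\lambda=a+\sqrt{aG}$ and let $k\to\infty$. □

## 4.7 Networks in Which the Max-Flow Min-Cut Bound Is Loose

*Proof of Theorem 1.2.* For $0\le\ell\le p$ let $B_\ell=\{0,\dots,2^\ell-1\}^2$. Place a node at each point of $B_p$, with the destination at the origin. Place the source at $(-2^p,0)$.

With probability tending to one, all $\xi_{ij}$ are at most $3\ln N$. Since $\sum_{x\in\mathbb Z^2\setminus\{0\}}|x|^{-\alpha}<\infty$, Theorem 4.7 then applies to $\Omega=\{s\}$ with

$$a=3\cdot2^{-p\alpha}\ln N,\qquad G=C\ln N .$$

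Hence

$$E\ge c\,2^{p\alpha/2}/\ln N. \tag{17}$$

Next we bound $\underline E=\phi_s$ from above. For a nonempty set $B$ and a node $i\notin B$ other than $t$, equation (6) implies

$$\phi_i\le\max_{j\in B}\phi_j+\Big(\sum_{j\in B}a_{ij}\Big)^{-1}. \tag{18}$$

Let $\ell_1$ be the least integer with $4^{\ell_1}\ge20\ln N$. A sum of $n$ independent unit exponentials is below $n/2$ with probability at most $e^{-0.19n}$. So, with probability tending to one,

$$\sum_{j\in B_\ell}a_{ij}\ge c\,2^{\ell(2-\alpha)}$$

for all $\ell_1\le\ell<p$ and $i\in B_{\ell+1}\setminus B_\ell$, and also for $\ell=p$ and $i=s$.

The set $B_{\ell_1}$ has at most $80\ln N$ nodes. With probability tending to one, all of them other than $t$ have $\xi_{it}\ge(\ln N)^{-2}$. On this event $\phi_i\le C(\ln N)^{2+\alpha/2}$ throughout $B_{\ell_1}$. Iterating (18) gives, for large $N$,

$$\underline E\le C(\ln N)^{2+\alpha/2}+C\sum_{\ell\le p}2^{\ell(\alpha-2)}\le C\,2^{p(\alpha-2)}. \tag{19}$$

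The right sides of (17) and (19) are deterministic, and both bounds hold with probability tending to one. For fixed $\epsilon$ and large $N$, therefore,

$$\mathbf C_\epsilon\le C\,2^{-p\alpha/2}\ln N,\qquad\overline{\mathbf C}_\epsilon\ge c\,2^{-p(\alpha-2)} .$$

Dividing these gives (2). □

# 5 The Effect of Channel Knowledge

The upper bounds were proved with all gains known everywhere, so they also hold when less is known. For achievability, the transmitters need no prior knowledge.

**Proposition 5.1.** *Suppose node $j$ initially knows only its incoming coefficients $h_{ij}$. For every realization with nonzero gains, any energy per nat above $E$ remains achievable.*

*Proof.* Fix $\eta>0$. Each node rounds its incoming gains $a_{ij}$ down to integer powers of $1+\eta$ and writes the exponents as a prefix-free binary string. It sends this string, cut or padded to length $\lceil k^{1/4}\rceil$, repeating each bit $\lceil k^{1/4}\rceil$ times with unit energy. This preamble costs $o(k)$. For a fixed realization, all nodes learn all rounded gains, except with a probability that decays faster than any power of $k$.

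Each receiver then removes the phases and adds noise, so that the gains equal their rounded values. The nodes run a code for the rounded network, whose minimum energy per nat is at most $(1+\eta)E$.

To control the energy after a preamble error, a node falls silent before its energy would exceed $k^2$. By Markov's inequality, this rule affects correct operation with probability $O(1/k)$. Finally let $\eta\to0$. □

# 6 Extensions

## 6.1 Other Dimensions

For nodes in $\mathbb R^q$ with $\alpha>q$, Theorem 1.1 holds with $\gamma=\min\{1,\alpha/(2q)\}$ and constants that also depend on $q$. In Lemma 4.5, replace squares by cubes and $4^\ell$ by $2^{q\ell}$. The side of $Q_0$ becomes $\rho\le2r(b/m)^{1/q}$. Inequalities (8) and (11) follow from $\alpha\ge2q\gamma$, and the rest of the proof is unchanged.

For $q<\alpha<2q$, use the grid $\{0,\dots,2^p-1\}^q$ in Section 4.7. Then (17) is unchanged, and (19) becomes $\underline E\le C2^{p(\alpha-q)}$. The worst-case ratio is thus $N^{1-\alpha/(2q)}$ up to logarithms. The threshold is $\alpha=2$ on a line and $\alpha=6$ in space.

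## 6.2 Arbitrary Networks at Vanishing Outage Probability

The factor in (1) grows as $\epsilon\to0$, but for a fixed network the true ratio tends to one. This is the phenomenon found in [1], and it needs no geometry.

Consider any directed graph in which $t$ is reachable from $s$. Let the gains $a_u$ of its links be independent exponential variables with means $g_u>0$, known to all nodes. Let $\nu$ be the least number of links whose removal separates $s$ from $t$, and let $\mathcal F$ be the family of separating sets of this size. For $F\in\mathcal F$, let $\nu_i(F)$ be the number of links of $F$ that leave node $i$. Put

$$\kappa=\sum_{F\in\mathcal F}\frac{1}{\prod_i\nu_i(F)!\ \prod_{u\in F}g_u}.$$

**Theorem 6.1.** *As $\epsilon\to0$, both $\mathbf C_\epsilon$ and $\overline{\mathbf C}_\epsilon$ are asymptotic to $(\epsilon/\kappa)^{1/\nu}$.*

*Proof.* For $F\in\mathcal F$ let $A_F=\max_i\sum_{j:(i,j)\in F}a_{ij}$. By (5), $1/\underline E\le A_F$. Computing the volumes of simplices gives

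$$\sum_F\mathbb P\{A_F<x\}=\kappa x^\nu(1+o(1))\qquad\text{as }x\to0 .$$

Two of these events occur together with probability $O(x^{\nu+1})$. Hence $\mathbb P\{1/\underline E<x\}\ge\kappa x^\nu(1-o(1))$.

For achievability, fix a small $\eta>0$ and a large $\Theta$. Call a link *weak* if its gain is at most $\Theta x$, and *strong* otherwise. Outside an event of probability $O(x^{\nu+1})$, there are at most $\nu$ weak links. If they do not separate $s$ from $t$, then $E\le N/(\Theta x)$.

Otherwise they form a set $F\in\mathcal F$. By minimality, the tail of each link of $F$ is reachable from $s$ over strong links, and its head reaches $t$ over strong links. Send the message to the node that attains $A_F$. Then run the protocol of Lemma 4.2 from that node to $t$, with maximal-ratio weights and a small combined SNR $\zeta$ per burst.

Binary signalling carries $\zeta(1-o(1))$ nats per burst as $\zeta\to0$. A sufficiently fine finite partition of the output retains all but an arbitrarily small fraction of this. With fine enough rounding and a large enough modulus, the computed sum falls in the wrong cell with arbitrarily small probability, uniformly in the gains. Therefore

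$$E\le\frac1{(1-\eta)A_F}+\frac{C(\eta,N)}{\Theta x}.$$

For $\Theta$ large, it follows that

$$\mathbb P\{1/E<(1-2\eta)x\}\le\sum_F\mathbb P\{A_F<x\}+O(x^{\nu+1}).$$

Let $x\to0$ and then $\eta\to0$. □

# 7 Conclusion

For $\alpha\ge4$, the max-flow min-cut bound determines the outage capacity per unit energy of every planar network within a polylogarithmic factor. For $2<\alpha<4$, pooling observations can cost more than the hop it serves, and the worst-case ratio is $N^{1-\alpha/4}$ up to logarithms. By Theorem 6.1 this loss is invisible when the network is fixed and $\epsilon\to0$.

Some questions remain open. For $\alpha<4$ we have found the worst case, but not the capacity of each individual placement. We do not know the smallest possible power of the logarithm in (1). Our results also concern total energy and separate bands. They do not cover individual energy budgets or coherent beamforming in a shared band.

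# A Appendix: Some Probability Preliminaries

**Lemma A.1.** *Properties (F1) and (F2) hold together with probability at least $1-\delta$.*

*Proof.* Property (F1) fails with probability at most $N^2e^{-3L}\le\delta/2$.

Distinct pairs are good independently, each with probability $e^{-1/5}>0.8$. Take disjoint sets of sizes $u,b\ge n_0$. By Hoeffding's inequality, fewer than half of the pairs between them are good with probability at most

$$e^{-0.18ub}\le e^{-3.6L(u+b)}.$$

There are at most $N^{u+b}$ choices of the two sets. So (F2) fails with probability at most $\sum_{u,b\ge1}\delta^{3(u+b)}\le\delta/2$. □

**Lemma A.2.** *Let $\xi$ be a vector of independent unit exponentials, and let $\psi$ be nondecreasing and homogeneous of degree one. If $\mathbb P\{\psi(\xi)<x\}\le\epsilon\le1/2$, then $\mathbb P\{\psi(\xi)<x/4\}\le\epsilon/2$.*

*Proof.* Let $\xi^{(1)},\dots,\xi^{(4)}$ be independent copies of $\xi$. The coordinatewise minimum of the vectors $4\xi^{(l)}$ has the same law as $\xi$. The value of $\psi$ at this minimum is at most $4\min_l\psi(\xi^{(l)})$.

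With $y=\mathbb P\{\psi(\xi)<x/4\}$, this gives $1-(1-y)^4\le\epsilon$. Hence $y\le1-(1-\epsilon)^{1/4}\le\epsilon/2$. □

**Lemma A.3.** *Let $f$ be bounded, positive and measurable on $\mathbb C^n$, and let $W,Z$ be independent with the standard Gaussian density $g$. Put $F=\mathbb Ef(Z)$ and $\mu=fg/F$. For $0<\eta<1$,*

$$\mathbb E_W\ln\mathbb E_Zf\big(\sqrt\eta\,W+\sqrt{1-\eta}\,Z\big)\ge\ln F-\frac\eta{1-\eta}\,D(\mu\|g).$$

*Proof.* Let $T_\varrho f(w)=\mathbb Ef(\varrho w+\sqrt{1-\varrho^2}Z)$. Borell's reverse hypercontractive inequality [16] states that

$$\|T_\varrho f\|_{p_2}\ge\|f\|_{p_1}\qquad\text{whenever } p_2<p_1<1 \text{ and } \varrho^2\le\frac{1-p_1}{1-p_2}.$$

The norms are taken under the Gaussian measure, and $\|\cdot\|_0$ is the geometric mean. Take $\varrho^2=\eta$, $p_1=1-\eta$ and $p_2=0$. The left side of the lemma is then at least $(1-\eta)^{-1}\ln\mathbb Ef(Z)^{1-\eta}$.

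Since $\mathbb E_\mu\ln f=D(\mu\|g)+\ln F$, Jensen's inequality gives

$$\ln\mathbb Ef(Z)^{1-\eta}=\ln F+\ln\mathbb E_\mu f^{-\eta}\ge(1-\eta)\ln F-\eta\,D(\mu\|g).$$

Dividing by $1-\eta$ completes the proof. □
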